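# A short proof of the Benaïm–Miclo theorem on fraudulent algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaïm and Miclo showed that the diffusion generated by $U\Delta-\beta\langle\nabla U,\nabla\cdot\rangle$ on a compact $m$-manifold, with $\min U=0$, has a phase transition at $\beta=m/2-1$. We give a short proof that uses no stochastic persistence or extinction theory. One application of Birkhoff's theorem determines the time averages in all three regimes, and Itô's formula turns them into almost sure convergence above the threshold. The proof also gives the exact rate of convergence and the optimal range of weights in the mixing estimate. A short complement proves null recurrence at the threshold.

## 1. Introduction

### The theorem

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $m\ge2$, with distance $d$ and volume measure $\ell$. Let $U$ be smooth with $\min U=0$. Assume that its Hessian $A_p$ is nondegenerate at every point $p$ of $\mathcal U=\{U=0\}$. Then $\mathcal U$ is finite and $N=M\setminus\mathcal U$ is connected.

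For $\beta\in\mathbb R$, let $X$ be the diffusion on $M$ generated by
$$L=U\Delta-\beta\langle\nabla U,\nabla\cdot\rangle .$$
Write $\mathbb P_x$ for its laws, $P_t$ for its semigroup and $(\mathcal F_t)$ for its filtration. Put
$$\beta_0=\frac m2-1,\qquad \delta=\beta-\beta_0,\qquad \nu=U^{-1-\beta}\ell\quad\text{on }N.$$
On the unit sphere $\mathbb S$ of $T_pM$, with uniform measure $\sigma$, put
$$\psi_p(\theta)=\langle\theta,A_p\theta\rangle>0,\qquad
\Lambda_p=\frac{\int\psi_p^{-\beta}\,d\sigma}{\int\psi_p^{-1-\beta}\,d\sigma}.$$
This is the constant $\Lambda(A_p,\beta)$ of [BM].

**Theorem.** *Let $x\in N$.*

**(i)** *If $\beta>\beta_0$, then $\mathbb P_x$-a.s. $X_t$ converges to a point $X_\infty\in\mathcal U$, and*
$$\lim_{t\to\infty}\frac{\ln d(X_t,X_\infty)}t=-(\beta-\beta_0)\Lambda_{X_\infty}.$$
*Moreover, $\mathbb P_x(X_\infty=p)>0$ for every $p\in\mathcal U$.*

**(ii)** *If $\beta<\beta_0$, then $\nu$ is finite and $\pi=\nu/\nu(N)$ is the unique invariant probability measure on $N$. Furthermore:*

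**(a)** *For $f\in L^1(\pi)$, $\mathbb P_x$-a.s., for all $s>0$,*
$$\lim_{t\to\infty}\frac1t\int_s^tf(X_u)\,du=\pi(f).$$
*The same holds for $s=0$ whenever $\int_0^1|f(X_u)|\,du<\infty$.*

**(b)** *For every $0<\chi<2(\beta_0-\beta)$ there are $a,b>0$, independent of $x$, such that for all $t\ge0$ and all measurable $f$ with $\|f\|_\chi:=\sup_N|f|\,d(\cdot,\mathcal U)^\chi<\infty$,*
$$|P_tf(x)-\pi(f)|\le \frac{ae^{-bt}}{d(x,\mathcal U)^\chi}\,\|f\|_\chi .$$

**(iii)** *If $\beta=\beta_0$, then for every neighborhood $O$ of $\mathcal U$, $\mathbb P_x$-a.s.,*
$$\lim_{t\to\infty}\frac1t\int_0^t\mathbf 1_O(X_u)\,du=1 .$$

**Remark on (ii)(a).** In [BM] this is stated with $s=0$, and integrability at time $0$ is left implicit. It is automatic if $f$ is bounded near $x$, but it cannot be dropped in general. For $m\ge3$, the function $f=d(\cdot,x)^{-5/2}$ lies in $L^1(\pi)$. Paths are locally $\frac25$-Hölder, so $f(X_u)\ge c/u$ for small $u$, with a random $c>0$, and the integral from $0$ is infinite. Thus (ii)(a) gives the assertion of [BM] in every case in which the time integral is finite.

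### Previous results

Miclo [M] proved convergence for $\beta$ above one Hessian-dependent bound and non-convergence below another. In Euclidean space, Wojtowytsch [W] identified the invariant density and its integrability threshold.

The theorem is due to Benaïm and Miclo [BM, Theorem 3], with an upper bound on the $\limsup$ in (i) and with some $\chi<\beta_0-\beta$ in (ii)(b). Theirs is the only proof I know of. It extends the diffusion to a space in which each minimum is blown up into a sphere, and then applies the persistence theory of [B, BS]. General extinction criteria have since been obtained by Földes and Stacy [FS] and streamlined by Nguyen and Nguyen [NN]. These bear only on part (i). They would again be applied to the blown-up process, and they rest on substantial stopping-time arguments.

### What is new

The main simplification is to **deduce (i) from (iii)**. The invariant measure $\nu$ is infinite for every $\beta\ge\beta_0$. Birkhoff's theorem then shows that $X$ spends a vanishing fraction of its time away from $\mathcal U$. Hence only the drift near $\mathcal U$ matters, and no local stability theorem or renewal argument is needed for convergence. A second observation is that powers of $d(\cdot,\mathcal U)$ already satisfy pointwise Lyapunov inequalities, all the way to the threshold.

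| Step | Proof in [BM] | Proof here |
|---|---|---|
| (i) | Blown-up process, the proof of [BS, Theorem 5.4], a renewal argument | Lemma 3 and Itô's formula |
| Invariance of $\pi$ | Echeverría's theorem, localized martingale problems | Symmetry of the heat kernel |
| (ii)(a) | Recurrence theory of strong Feller processes | Lemma 3 |
| (ii)(b) | [B, Proposition 8.2] and Harris' theorem | The function $d(\cdot,\mathcal U)^{-\chi}$ and one coupling inequality |
| (iii) | Limits of empirical measures, ergodic decomposition, a truncation argument | Lemma 3 |

At no extra cost, the rate in (i) becomes a true limit and the range of $\chi$ becomes optimal. Indeed, by (1) below, $d(\cdot,\mathcal U)^{-\chi}\notin L^1(\pi)$ when $\chi\ge2(\beta_0-\beta)$. Section 6, which is not needed for the theorem, answers the question in [BM, Remark 6]: the critical process is null recurrent.

Several ingredients are borrowed. The logarithm of the distance and the spherical operator in Lemma 1 appear in [BM], and the polar method goes back to Khasminskii [K]. Correcting a test function by solving a Poisson equation is a classical device; see [CH] for a related use. The $L^2$ argument in Lemma 3 is classical, and a variant appears in [BM, §4.3]. The contraction in Section 5 follows Hairer and Mattingly [HM] and is proved in full.

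### Tools

Besides basic stochastic calculus, we use three textbook facts.

**(P) Poisson equation** (the Fredholm alternative; see [A, Chapter 4]). On a compact connected Riemannian manifold, let $\rho>0$ and $h$ be smooth, with $\int h=0$. Then $\operatorname{div}(\rho\nabla\phi)=h$ has a smooth solution.

**(H) Heat kernel** [G, Chapters 7 and 8]. Consider a connected Riemannian manifold, not necessarily complete, and a measure $\nu$ with smooth positive density. There is a smooth, symmetric, strictly positive kernel $k_t(x,y)$, $t>0$, with the following property. For $f\in C_c^\infty$, the function $u(t,x)=\int k_t(x,y)f(y)\,\nu(dy)$ is bounded, solves $\partial_tu=\operatorname{div}_\nu\nabla u$, and tends to $f$ locally uniformly as $t\downarrow0$.

**(E) Birkhoff's ergodic theorem** [Wa, Theorem 1.14]. Let $S$ preserve a $\sigma$-finite measure, and let $Y\in L^1$. Then $\frac1n\sum_{j<n}Y\circ S^j$ converges a.e. to some $Z\in L^1$ with $Z\circ S=Z$ a.e. If the measure is finite, $Y$ and $Z$ have the same integral.

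## 2. Test functions

Fix a smooth function $r:N\to(0,1]$ equal to $d(\cdot,\mathcal U)$ near $\mathcal U$. The ratio $r/d(\cdot,\mathcal U)$ is bounded above and away from $0$.

Near $p\in\mathcal U$, use normal coordinates $v=r\theta$ with $\theta\in\mathbb S$. There $U$ is comparable to $r^2$, so $\nu$ is comparable to $r^{-2\delta-1}\,dr\,\sigma(d\theta)$. Therefore
$$\nu(r^{-\chi})<\infty\iff\chi<-2\delta.\tag{1}$$
In particular, $\nu$ is finite exactly when $\delta<0$.

**Lemma 1.** *For every $\gamma\in\mathbb R$, near each $p\in\mathcal U$,*
$$Lr^\gamma=r^\gamma\Big(\tfrac12\gamma(\gamma-2\delta)\,\psi_p(\theta)+O(r)\Big).\tag{2}$$
*There is also $F\in C^\infty(N)$ such that $F-\ln r$, $U|\nabla F|^2$ and $LF$ are bounded and, near each $p\in\mathcal U$,*
$$LF=-\delta\Lambda_p+O(r).\tag{3}$$

*Proof.* Drop the index $p$. In normal coordinates,
$$g=I+O(r),\qquad U=\tfrac12\langle v,Av\rangle+O(r^3),\qquad \nabla U=Av+O(r^2).$$
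Hence
$$L=L_0+\sum_{i,j}O(r^3)\,\partial_{ij}+\sum_iO(r^2)\,\partial_i,
\qquad L_0=\tfrac12\langle v,Av\rangle\Delta_{\mathbb R^m}-\beta\langle Av,\nabla_{\mathbb R^m}\cdot\rangle .$$
If the derivatives of $f$ of order $j=1,2$ are $O(r^{\gamma-j})$, it follows that $Lf=L_0f+O(r^{\gamma+1})$. This applies to $r^\gamma$. With $\gamma=0$, it also applies to $\ln r$ and to any smooth function $\phi(\theta)$.

We have $\Delta_{\mathbb R^m}=\partial_r^2+\frac{m-1}r\partial_r+r^{-2}\Delta_{\mathbb S}$ and $A\theta=\psi\,\theta+\frac12\nabla_{\mathbb S}\psi$. These give
$$L_0r^\gamma=\tfrac12\gamma(\gamma-2\delta)\psi\,r^\gamma,\qquad
L_0\ln r=-\delta\psi,\qquad
L_0\phi=\tfrac12\psi^{1+\beta}\operatorname{div}_{\mathbb S}(\psi^{-\beta}\nabla_{\mathbb S}\phi).$$
The first identity proves (2). Next, by (P), there is a smooth $\phi$ on $\mathbb S$ with
$$\operatorname{div}_{\mathbb S}(\psi^{-\beta}\nabla_{\mathbb S}\phi)=2\delta\,(\psi^{-\beta}-\Lambda\psi^{-1-\beta}),$$
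because the right side has integral zero by the definition of $\Lambda$. Then $L_0(\ln r+\phi)=-\delta\Lambda$.

Take any $F\in C^\infty(N)$ equal to $\ln r+\phi_p(\theta)$ near each $p$. It satisfies (3) and $|\nabla F|=O(1/r)$, and the boundedness claims follow. ∎

## 3. Time averages

**Lemma 2.** *Started in $N$, the process a.s. stays in $N$. For $t>0$ we have $P_t(x,dy)=k_t(x,y)\nu(dy)$, where $k_t$ is continuous, symmetric and strictly positive on $N\times N$. The measure $\nu$ is invariant.*

*Proof.* By (2), $L(1/r)\le C/r$ on $N$ for some $C>0$. Let $\tau_n$ be the first time at which $r(X_t)\le1/n$. Then $e^{-Ct}/r(X_t)$, stopped at $\tau_n$, is a supermartingale. So $\mathbb P_x(\tau_n\le t)\le e^{Ct}/(n\,r(x))\to0$, and $X$ stays in $N$.

On $N$ we have $L=U^{1+\beta}\operatorname{div}(U^{-\beta}\nabla\cdot)=\operatorname{div}_\nu(U\nabla\cdot)$, and $U\nabla$ is the gradient for the metric $g/U$. Apply (H) to $(N,g/U,\nu)$. For $f$ and $u$ as in (H), the process $u(t-s,X_s)$, $0\le s<t$, is a bounded local martingale, hence a martingale. Letting $s\uparrow t$ gives $P_tf(x)=u(t,x)$. So $k_t$ is the transition density.

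Finally, symmetry gives $\int k_t(x,y)\,\nu(dx)=P_t(y,N)=1$, which is the invariance of $\nu$. ∎

**Lemma 3.** *Let $\beta\in\mathbb R$, $x\in N$ and $f\in L^1(\nu)$. Then $\mathbb P_x$-a.s., for all $s>0$,*
$$\lim_{t\to\infty}\frac1t\int_s^tf(X_u)\,du=\frac{\nu(f)}{\nu(N)},\tag{4}$$
*where the right side is $0$ if $\nu(N)=\infty$.*

*Proof.* We may assume $f\ge0$. The time-one shift preserves the $\sigma$-finite path measure $\mathbb P_\nu=\int\mathbb P_y\,\nu(dy)$. Apply (E) to $Y=\int_0^1f(X_u)\,du$, and use the monotonicity of the integral between integer times. We find that $\frac1t\int_0^tf(X_u)\,du$ converges $\mathbb P_\nu$-a.e. to a shift-invariant $Z\in L^1(\mathbb P_\nu)$.

Fix $c>0$ and put $h(y)=\mathbb P_y(Z>c)$. Then $0\le h\le1$ and $\nu(h)\le\mathbb E_\nu Z/c<\infty$. By the Markov property, $P_1h=h$ a.e. Therefore
$$\iint\big(h(y)-h(z)\big)^2k_1(y,z)\,\nu(dy)\,\nu(dz)=2\nu(h^2)-2\nu(hP_1h)=0 .$$
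Since $k_1>0$, the function $h$ is a.e. constant.

- If $\nu(N)=\infty$, this constant is $0$, because $h$ is integrable. As $c$ is arbitrary, $Z=0$ a.e.
- If $\nu(N)<\infty$, then $\mathbb P_\pi(Z>c\mid\mathcal F_n)=h(X_n)$ is a.s. constant. Letting $n\to\infty$ shows that $\mathbb P_\pi(Z>c)\in\{0,1\}$. Thus $Z$ is a.s. constant, equal to its mean $\pi(f)$.

So (4), with $s=0$, holds $\mathbb P_y$-a.s. for $\nu$-almost every $y$. Under $\mathbb P_x$, the law of $X_s$ is absolutely continuous with respect to $\nu$ for each $s>0$. The Markov property gives (4) for all rational $s>0$, and hence for all $s>0$. ∎

**Proof of (ii)(a), uniqueness and (iii).** Clearly (4) extends to $s=0$ whenever $\int_0^1|f(X_u)|\,du<\infty$. For $\delta<0$, the measure $\nu$ is finite and invariant, and Lemma 3 is (ii)(a).

If $\mu$ is an invariant probability measure on $N$ and $f\in C_c(N)$, integrating (4) against $\mathbb P_\mu$ gives $\mu(f)=\nu(f)/\nu(N)$. So $\mu=\pi$ if $\delta<0$, and no such $\mu$ exists if $\delta\ge0$.

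For $\delta\ge0$, the measure $\nu$ is infinite, while $\nu(M\setminus O)<\infty$ for every neighborhood $O$ of $\mathcal U$. Hence
$$\frac1t\int_0^t\mathbf 1_{M\setminus O}(X_u)\,du\longrightarrow0\qquad\mathbb P_x\text{-a.s., for every }\beta\ge\beta_0.\tag{5}$$
This contains (iii). ∎

## 4. Proof of (i)

Let $\delta>0$. The continuous local martingale $F(X_t)-\int_0^tLF(X_u)\,du$ has bracket $2\int_0^t(U|\nabla F|^2)(X_u)\,du\le Ct$. As a time-changed Brownian motion, it is therefore a.s. $o(t)$. Since $F-\ln r$ is bounded,
$$\ln r(X_t)=\int_0^tLF(X_u)\,du+o(t)\qquad\text{a.s.}\tag{6}$$

The function $LF$ is bounded, and by (3) it is at most some $-c<0$ near $\mathcal U$. So (5) and (6) give $\limsup_t t^{-1}\ln r(X_t)\le-c$. Thus $r(X_t)\to0$. Since paths are continuous and $\mathcal U$ is finite, $X_t$ converges to a point $X_\infty\in\mathcal U$. Now (3) gives $LF(X_t)\to-\delta\Lambda_{X_\infty}$, and (6) gives the stated rate.

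It remains to show that each $p\in\mathcal U$ can be the limit. By (2), $Lr^\delta\le0$ on a small punctured ball $D=\{0<d(\cdot,p)<\varepsilon\}$. Take $\varepsilon$ so small that $r=d(\cdot,p)$ on $D$ and $\overline D\cap\mathcal U=\{p\}$. Start at $y\in D$, and let $\tau$ be the exit time from $D$. Then $r(X_{t\wedge\tau})^\delta$ is a bounded supermartingale, so
$$\mathbb P_y(X_\infty\ne p)\le\mathbb P_y(\tau<\infty)\le(r(y)/\varepsilon)^\delta<1 .$$
Hence, for every $x\in N$,
$$\mathbb P_x(X_\infty=p)\ge\int_Dk_1(x,y)\,\mathbb P_y(X_\infty=p)\,\nu(dy)>0.\qquad∎$$

## 5. Proof of (ii)(b)

Let $0<\chi<-2\delta$ and $W=r^{-\chi}\ge1$. By (1), $\pi(W)<\infty$. Since $\chi(\chi+2\delta)<0$, formula (2) gives $LW\le-cW$ near $\mathcal U$ for some $c>0$. Thus $LW\le-c(W-K)$ on all of $N$ for some $K\ge1$. The process $e^{ct}(W(X_t)-K)$ is then a local supermartingale, bounded below on bounded time intervals. By Fatou's lemma,
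$$P_tW\le e^{-ct}W+K.\tag{7}$$

Choose $T$ with $e^{-cT}=1/4$, and put
$$w(x,y)=W(x)+W(y)\ge2,\qquad \alpha_t(x,y)=\int\min\{k_t(x,z),k_t(y,z)\}\,\nu(dz).$$
The kernel $k_T$ is continuous and positive, so $\alpha_T$ is bounded away from $0$ on the compact set $\{w\le8K\}\subset N\times N$. Choose $R\ge2K$ with $R\alpha_T\ge2K$ on this set. Outside it, $w/4>2K$. Thus
$$2K\le R\alpha_T+w/4\qquad\text{on }N\times N.\tag{8}$$

Define the seminorm
$$[f]=\sup_{x,y\in N}\frac{|f(x)-f(y)|}{R+w(x,y)}.$$
Let $(Y,Y')$ be a maximal coupling of $P_t(x,\cdot)$ and $P_t(y,\cdot)$, so that $\mathbb P(Y=Y')=\alpha_t(x,y)$. We have $|f(Y)-f(Y')|\le[f]\,(R\mathbf 1_{Y\ne Y'}+W(Y)+W(Y'))$. Taking expectations and using (7),
$$|P_tf(x)-P_tf(y)|\le[f]\,\Big(R-R\alpha_t(x,y)+e^{-ct}w(x,y)+2K\Big).$$
For every $t$, the last factor is at most $2(R+w)$. For $t=T$, by (8) and $w\ge2$, it is at most
$$R+\frac w2\le q\,(R+w),\qquad q=\frac{R+1}{R+2}<1 .$$
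The semigroup property now gives $[P_tf]\le2q^{\lfloor t/T\rfloor}[f]$.

If $|f|\le W$, then $[f]\le1$. By the invariance of $\pi$,
$$|P_tf(x)-\pi(f)|\le\int|P_tf(x)-P_tf(y)|\,\pi(dy)\le2q^{t/T-1}\big(R+1+\pi(W)\big)\,W(x).$$
Since $W$ is comparable to $d(\cdot,\mathcal U)^{-\chi}$, this is (ii)(b), with $b=T^{-1}\ln(1/q)$. The theorem is proved. ∎

## 6. Complement: the critical process is null recurrent

**Proposition.** *Let $\beta=\beta_0$ and $x\in N$, and let $B\subset N$ be a Borel set with $\ell(B)>0$. Then $\mathbb P_x$-a.s. $X$ visits $B$ at arbitrarily large times. There is no invariant probability measure on $N$.*

*Proof.* The last assertion was proved in Section 3.

Since $\delta=0$, Lemma 1 gives $LF=O(r)$ and $Lr\ge cr$ near $\mathcal U$, with $c>0$. So for $C$ large and $\varepsilon$ small, $H=-F-Cr$ satisfies $LH\le0$ on $\{r<\varepsilon\}$. Also, $H$ is bounded below and tends to $+\infty$ at $\mathcal U$.

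Started in $\{r<\varepsilon\}$ and stopped on leaving it, $H(X_t)$ is a supermartingale bounded below, so it has a finite limit. Therefore, almost surely, $X$ does not both remain in this set and converge to $\mathcal U$. Applying the Markov property at integer times gives $\limsup_t r(X_t)>0$ a.s.

Let $E_n$ be the event that $X_t\in B$ for some rational $t\ge n$. For rational $t\ge n$,
$$\mathbb P_x(E_n\mid\mathcal F_t)\ge P_1(X_t,B).$$
As $t\to\infty$ along the rationals, the left side tends a.s. to $\mathbf 1_{E_n}$. The right side has a positive upper limit, because $P_1(\cdot,B)$ is bounded away from $0$ on compact subsets of $N$ by Lemma 2. Hence $\mathbb P_x(E_n)=1$ for every $n$. ∎
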